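\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rems}[equation]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\thick}{thick}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\MMod}{\text{-}\mathrm{Mod}}
\newcommand{\AMS}{\bbA\MMod_{\cat S}}
\newcommand{\Dqc}{\mathrm{D}^{\mathrm{qcoh}}}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Rf}{\RR f}

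\begin{document}

\title[The separable Neeman-Thomason theorem]{An elementary proof of the\\ separable Neeman-Thomason theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Balmer's separable Neeman-Thomason theorem directly from the definition of compact generation. The proof shows that every compact module is a direct summand of the free module on a compact object, even when the monad does not preserve compacts.
\end{abstract}

\subjclass[2020]{18G80, 14F08}
\keywords{Neeman-Thomason, separable monad, compact object, \'etale morphism}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of~\cite{Bal16}, which identifies the compact objects in a separable extension $F:\cat S\to\cat T$ of a compactly-generated triangulated category.

Balmer's proof, the only one we know of, exhibits compact generators of~$\cat T$ and leaves the real work to the Ravenel-Neeman theorem, which says that compact objects are built from the generators by cones and direct summands. But in a separable extension no cones are needed. A module~$t$ is already a direct summand of a free module~$F(x)$. When $t$ is compact, it suffices to replace $x$ by a compact object, and a short diagram chase in~$\cat S$ does that. The resulting proof of Theorem~\ref{thm:main} has three features:
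\begin{enumerate}[(1)]
\item It quotes no theorem about compactly-generated categories. Brown representability, homotopy colimits and octahedra do not appear in it.
\item The Ravenel-Neeman theorem is no longer an input. It comes out as the case of the identity monad.
\item It removes a hypothesis. Compact modules are summands of free modules on compact objects whether or not the monad preserves compacts.
\end{enumerate}

The other theorem of~\cite{Bal16} says that separated \'etale morphisms give separable extensions. We prove it too, as Theorem~\ref{thm:etale}. There we keep Balmer's geometric idea and only dispense with his computation of the base-change map. The proof of the main theorem is independent of this: it consists of Lemma~\ref{lem:retract}, Lemma~\ref{lem:finite} and the three paragraphs that follow the latter.

\section{Background on compact objects}

\begin{Conv}
Schemes are quasi-compact and quasi-separated, and $\Dqc(X)$ is the derived category of complexes of $\mathcal O_X$-modules with quasi-coherent homology. As in~\cite{Bal16}, triangulations are understood in the stronger sense of~\cite[\S\,5]{Bal11}. This matters only in Remark~\ref{rem:triang}. Triangulated subcategories are full. A \emph{homological} functor is an additive functor~$H$ to abelian groups which takes distinguished triangles to exact sequences. We write $\alpha_*$ for~$H(\alpha)$.
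\end{Conv}

\begin{Def}\label{def:comp}
Let $\cat S$ be a triangulated category with small coproducts. An object~$c$ is \emph{compact} if $\Hom(c,-)$ preserves coproducts, or equivalently if every morphism from~$c$ to a coproduct factors through a finite sub-coproduct. By the five lemma, the compact objects form a thick subcategory~$\cat S^c$. A collection of objects~$\cat G$ \emph{generates}~$\cat S$ if every nonzero object receives a nonzero morphism from some object of~$\cat G$. One calls $\cat S$ \emph{compactly-generated} if some set of compact objects generates it.
\end{Def}

Closing such a set under $\Sigma^{\pm1}$ and cones, in countably many steps, gives an essentially small triangulated subcategory $\cat C\subseteq\cat S^c$ which generates~$\cat S$. If a morphism is inverted by $\Hom(c,-)$ for every $c\in\cat C$, then its cone is zero, so it is an isomorphism. This is all we shall need to know about compact generation.

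For comparison, here is the classical background. Thomason and Trobaugh~\cite{TT90} showed that a perfect complex on a quasi-compact open subscheme extends to the ambient scheme up to a direct summand. Neeman~\cite[Thm.\,2.1]{Nee92} proved the analogue for the quotient of a compactly-generated category by a localizing subcategory generated by compact objects. His proof rests on the following result, which goes back to Ravenel.

\begin{Thm}[{Ravenel-Neeman \cite[Lem.\,2.2]{Nee92}}]\label{thm:RN}
If a set $\cat G$ of compact objects generates~$\cat S$, then $\cat S^c=\thick(\cat G)$, the smallest thick subcategory containing~$\cat G$.
\end{Thm}

The usual proof has two stages. First one presents an object as the homotopy colimit of a tower of cellular objects, as for Brown representability. Then one cuts the cells down to finitely many, by an induction along the tower which uses the octahedral axiom at each step. The proof of \cite[Thm.\,4.2]{Bal16} applies Theorem~\ref{thm:RN} to the category of modules, by way of a lemma taken from Hall and Rydh~\cite[Lem.\,8.2]{HR14}. We shall not use Theorem~\ref{thm:RN}.

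\section{Separable monads and \'etale morphisms}

\begin{Def}\label{def:sep}
A monad $(\bbA,\mu,\eta)$ on a triangulated category~$\cat S$ is \emph{exact} if $\bbA$ is an exact functor and $\mu,\eta$ commute with suspension. It is moreover \emph{separable} if there is a natural transformation $\sigma:\bbA\to\bbA^2$, commuting with suspension, such that
\[
\mu\circ\sigma=\id
\qquad\text{and}\qquad
\bbA\mu\circ\sigma\bbA=\sigma\circ\mu=\mu\bbA\circ\bbA\sigma.
\]
An \emph{$\bbA$-module} is a pair $(x,\rho:\bbA x\to x)$ with $\rho\circ\eta_x=\id$ and $\rho\circ\bbA\rho=\rho\circ\mu_x$. A morphism of modules is a morphism in~$\cat S$ commuting with the actions. We denote the category of modules by~$\AMS$. The forgetful functor $U:\AMS\to\cat S$ has a left adjoint, the \emph{free module} functor $F(x)=(\bbA x,\mu_x)$.
\end{Def}

\begin{Rem}\label{rem:triang}
Suppose that $\cat S$ has coproducts. Then its idempotents split, by \cite[Prop.\,3.2]{BN93}. If $\bbA$ is exact and separable, \cite[Thms.\,4.1 and~5.17]{Bal11} make $\AMS$ a triangulated category, in which a triangle is distinguished exactly when its image under~$U$ is. Both $F$ and~$U$ are exact. The statements in~\cite{Bal16}, and those below, refer to this triangulation.
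\end{Rem}

Separability enters the main theorem through the following standard fact.

\begin{Lem}\label{lem:retract}
If $\bbA$ is separable, every module $t=(x,\rho)$ is a direct summand of~$F(x)$.
\end{Lem}

\begin{proof}
The action $\rho$ is a morphism of modules $F(x)\to t$. Put $\xi=\bbA\rho\circ\sigma_x\circ\eta_x$. Then $\rho\,\xi=\rho\,\mu_x\sigma_x\eta_x=\id$. By naturality and Definition~\ref{def:sep},
\begin{align*}
\mu_x\circ\bbA\xi&=\bbA\rho\circ\mu_{\bbA x}\circ\bbA\sigma_x\circ\bbA\eta_x
=\bbA\rho\circ\sigma_x\circ\mu_x\circ\bbA\eta_x=\bbA\rho\circ\sigma_x,\\
\xi\circ\rho&=\bbA\rho\circ\bbA\mu_x\circ\sigma_{\bbA x}\circ\eta_{\bbA x}
=\bbA\rho\circ\sigma_x\circ\mu_x\circ\eta_{\bbA x}=\bbA\rho\circ\sigma_x.
\end{align*}
So $\xi$ is a morphism of modules $t\to F(x)$.
\end{proof}

We turn to the geometric example. For a flat morphism $f:V\to X$ we use the following facts from~\cite[\S\,3.9]{Lip09}. There is an adjunction of exact functors $f^*:\Dqc(X)\rightleftarrows\Dqc(V):\Rf_*$, whose unit~$\eta$ and counit~$\epsilon$ commute with suspension. The functor $\Rf_*$ preserves coproducts. Finally, flat base-change \cite[Prop.\,3.9.5]{Lip09} gives an isomorphism of exact functors $f^*\Rf_*\cong\RR{\pr_1}_*\pr_2^*$, where $\pr_1,\pr_2:V\times_XV\to V$ are the projections.

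\begin{Thm}[{\cite[Thm.\,3.5]{Bal16}}]\label{thm:etale}
Let $f:V\to X$ be separated and \'etale. The monad $\bbA_f=\Rf_*f^*$ is exact, separable and preserves coproducts. There is a unique functor
\[
E:\Dqc(V)\longrightarrow\bbA_f\MMod_{\Dqc(X)}
\]
with $Ef^*=F$ and $UE=\Rf_*$, and it is an equivalence of triangulated categories.
\end{Thm}

\begin{proof}
Write $L=f^*$ and $R=\Rf_*$. By the facts above, $\bbA_f=RL$ is exact and preserves coproducts. For any adjunction, there is a unique functor~$E$ with $EL=F$ and $UE=R$, namely $E(y)=(Ry,R\epsilon_y)$; see \cite[Thm.\,VI.3.1]{ML98}.

The diagonal of~$f$ is a closed immersion by hypothesis, and an open immersion because $f$ is unramified \cite[17.4.2]{Gro67}. So $V\times_XV=V\sqcup Z$, with both projections equal to the identity on~$V$. Hence $\Id$ is a direct summand of the exact functor $\RR{\pr_1}_*\pr_2^*\cong LR$, say via $i:\Id\to LR$ and $r:LR\to\Id$ with $ri=\id$. There is no need to identify~$r$. By adjunction it factors as $r=\epsilon\circ La$, where $a=Rr\circ\eta R:R\to R$. Thus $s=La\circ i$ is a natural section of~$\epsilon$, and it commutes with suspension.

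The rest is formal, and is the argument of \cite[Lem.\,2.10]{Bal15} and~\cite{Che14}. Naturality of~$s$ and of~$\epsilon$ gives
\[
LR\epsilon\circ sLR=s\circ\epsilon=\epsilon LR\circ LRs.
\]
Since $\mu=R\epsilon L$, it follows that $\sigma=RsL$ satisfies Definition~\ref{def:sep}. The map $E:\Hom(y',y)\to\Hom(Ey',Ey)$ is bijective when $y'=Lx$, for the two adjunctions turn it into the identity of $\Hom(x,Ry)$. Every $y'$ is a summand of~$LRy'$, so $E$ is fully faithful. By Lemma~\ref{lem:retract}, every module is the image of an idempotent on some $F(x)=E(Lx)$. That idempotent comes from one on~$Lx$, which splits in~$\Dqc(V)$. So $E$ is essentially surjective. Finally, $E$ commutes with suspension because $R$ and~$\epsilon$ do, and it preserves distinguished triangles because $UE=R$ does.
\end{proof}

\section{Compact objects in a separable extension}

\begin{Def}
Following~\cite{Bal16}, call a monad \emph{smashing} if its underlying functor preserves coproducts.
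\end{Def}

Here is \cite[Thm.\,4.2]{Bal16}, strengthened in one respect: there, part~(b) is obtained only under the hypothesis of part~(c).

\begin{Thm}\label{thm:main}
Let $\bbA$ be an exact, separable and smashing monad on a compactly-generated triangulated category~$\cat S$, and let $\cat T=\AMS$.
\begin{enumerate}[\rm(a)]
\item The category $\cat T$ is compactly-generated and $\cat T^c=\thick(F(\cat S^c))$.
\item Every compact object of~$\cat T$ is a direct summand of $F(c)$ for some $c\in\cat S^c$.
\item If $\bbA(\cat S^c)\subseteq\cat S^c$, then $\cat T^c=\bbA\MMod_{\cat S^c}$ as subcategories of~$\cat T$.
\end{enumerate}
\end{Thm}

Fix an essentially small triangulated subcategory $\cat C\subseteq\cat S^c$ which generates~$\cat S$, as after Definition~\ref{def:comp}.

\begin{Lem}\label{lem:finite}
Let $H$ be a coproduct-preserving homological functor on~$\cat S$, and let $x\in\cat S$. Every $h\in H(x)$ has the form $\alpha_*(u)$ with $c\in\cat C$, $\alpha:c\to x$ and $u\in H(c)$.
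\end{Lem}

\begin{proof}
Starting from $x_0=x$, choose distinguished triangles
\[
p_n\longrightarrow x_n\xrightarrow{\ \phi_n\ }x_{n+1}\xrightarrow{\ \partial_n\ }\Sigma p_n\,,
\]
where $p_n=\coprod_{c\to x_n}c$ is indexed by all morphisms to~$x_n$ from a skeleton of~$\cat C$, and the first map is the tautological one. For every $c\in\cat C$ we then have
\begin{equation}\label{eq:tower}
\Hom(c,\phi_n)=0,\qquad\text{so}\qquad\Hom(c,\partial_n)\text{ is injective.}
\end{equation}

The $\phi_n$ define an endomorphism $\phi$ of $\coprod_{n\ge0}x_n$, and $\Hom(c,\phi)=0$ for all $c\in\cat C$ by compactness. So $\id-\phi$ is invertible. Hence in $\bigoplus_nH(x_n)$ we can solve
\[
(\id-\phi_*)(h_0,h_1,h_2,\dots)=(h,0,0,\dots).
\]
This means that $h_0=h$ and $h_{n+1}=(\phi_n)_*h_n$, with almost all~$h_n$ equal to zero. Let $n\geq0$ be least with $h_{n+1}=0$. By exactness $h_n$ comes from~$H(p_n)$, hence from a finite sub-coproduct of~$p_n$. So $h_n=\alpha_*(u)$ with $c\in\cat C$, $\alpha:c\to x_n$ and $u\in H(c)$. It remains to see that $n=0$.

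Suppose $n>0$. Since $c$ is compact, $\partial_{n-1}\alpha$ factors as $c\xrightarrow{\beta}d\xrightarrow{\iota}\Sigma p_{n-1}$, where $d\in\cat C$ is a finite sub-coproduct. We have $\iota_*\beta_*u=(\partial_{n-1}\phi_{n-1})_*h_{n-1}=0$ and $\iota$ is a split monomorphism, so $\beta_*u=0$. Complete $\beta$ to a distinguished triangle $b\xrightarrow{\gamma}c\xrightarrow{\beta}d\to\Sigma b$ in~$\cat C$. Then $u=\gamma_*v$ for some $v\in H(b)$. Now $\partial_{n-1}\alpha\gamma=\iota\beta\gamma=0$, so $\alpha\gamma=0$ by~\eqref{eq:tower}. Thus $h_n=(\alpha\gamma)_*v=0$, contradicting the choice of~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given modules $(x_i,\rho_i)$, the action $\coprod_i\rho_i$ on $\bbA(\coprod_ix_i)\cong\coprod_i\bbA x_i$ makes $\coprod_ix_i$ their coproduct in~$\cat T$. So $\cat T$ has coproducts and $U$ preserves them. The formula $\Hom_{\cat T}(Fc,-)\cong\Hom_{\cat S}(c,U-)$ now shows that $F(\cat S^c)\subseteq\cat T^c$. It also shows that $F(\cat C)$ generates~$\cat T$, since $Ut=0$ implies $t=0$. Thus $\cat T$ is compactly-generated and $\thick(F(\cat S^c))\subseteq\cat T^c$.

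Let $t\in\cat T^c$ and $x=Ut$. Lemma~\ref{lem:retract} gives $\xi:t\to Fx$ and $\rho:Fx\to t$ with $\rho\,\xi=\id$. The functor $H=\Hom_{\cat T}(t,F-)$ on~$\cat S$ is homological and preserves coproducts, because $F$ is an exact left adjoint and $t$ is compact. Lemma~\ref{lem:finite}, applied to $\xi\in H(x)$, factors the identity of~$t$ as
\[
t\xrightarrow{\ u\ }Fc\xrightarrow{\ F\alpha\ }Fx\xrightarrow{\ \rho\ }t
\]
with $c\in\cat C$. This proves~(b), and with it the remaining inclusion in~(a).

For~(c), we must show that a module~$t$ is compact if and only if $Ut$ is. If $Ut$ is compact, so is $FUt$, and so is its summand~$t$. If $t$ is compact, then by~(b) the object $Ut$ is a summand of some $UFc=\bbA c$ with $c\in\cat S^c$, and $\bbA c$ is compact by hypothesis.
\end{proof}

\begin{Rem}
The proof finds $c$ in the chosen subcategory~$\cat C$. Take $\bbA=\Id$ and let $\cat C$ be the triangulated subcategory generated by~$\cat G$. Then every compact object is a summand of an object of~$\cat C$, which is Theorem~\ref{thm:RN}. So the argument above replaces both the proof in~\cite{Bal16} and the proof of the theorem on which it relies.
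\end{Rem}

\begin{Rems}
We record what is borrowed, and where separability is needed.
\begin{enumerate}[(1)]
\item The statement of Lemma~\ref{lem:finite} is known. It is the surjectivity half of the isomorphism $\operatorname{colim}_{c\to x}H(c)\cong H(x)$; see \cite[\S\,2.3]{HPS97} and \cite[\S\,2]{Kra00}. The usual proof shows that the colimit is a coproduct-preserving homological functor of~$x$, and then invokes the theorem that no proper localizing subcategory contains the generators. We need neither step. Our tower is the familiar Adams, or phantom, tower (see~\cite{Chr98}), and $\id-\phi$ is the map used to define homotopy colimits in~\cite{BN93}. Passing to finite sub-coproducts is as in~\cite{Nee92}. Because $\cat C$ is closed under cones, this has to be done only at the last nonzero~$h_n$, and no object has to be assembled cell by cell.
\smallbreak
\item For separated \'etale morphisms, Theorem~\ref{thm:main}\,(b) is due to Lank and Olander \cite[Thm.\,3.17]{LO24}. For smashing localizations, compare Krause~\cite{Kra05}. The retract argument in~(c) also appears in \cite[Lem.\,2.7]{KK26}.
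\smallbreak
\item The proof of~(a) in~\cite{Bal16} uses only that the right adjoint~$U$ is conservative and preserves coproducts. Part~(b) fails in that generality. For a field~$k$, consider extension of scalars $\mathrm D(k)\to\mathrm D(k[z])$. Summands of objects in its image have torsion-free homology, so the compact object $k[z]/(z)$ is not among them.
\end{enumerate}
\end{Rems}

Together, the two theorems recover the geometric statements of \cite{LO24} and~\cite{Bal16}.

\begin{Cor}
Let $f:V\to X$ be separated and \'etale. Every perfect complex on~$V$ is a direct summand of $f^*P$ for some perfect complex~$P$ on~$X$. If $f$ is finite, then $E$ restricts to an equivalence $\Dperf(V)\cong\bbA_f\MMod_{\Dperf(X)}$.
\end{Cor}

\begin{proof}
By \cite[Thm.\,3.1.1]{BvdB03}, the categories $\Dqc(X)$ and $\Dqc(V)$ are compactly-generated and their compact objects are the perfect complexes. The first claim thus follows from Theorems~\ref{thm:etale} and~\ref{thm:main}\,(b). When $f$ is finite, $\bbA_f$ is the tensor product with the vector bundle $f_*\mathcal O_V$, so Theorem~\ref{thm:main}\,(c) applies.
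\end{proof}

\end{document}
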